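\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Ces}{\v{C}esnavi\v{c}ius}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
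\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\upshape(\alph*)}}

\begin{document}
\title{Selmer groups and class groups without N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11R23, 11R29, 11R58}
\keywords{Selmer group, class group, Galois cohomology, Iwasawa theory}

\begin{abstract}
Let $A$ be an abelian variety over a global field $K$ and let $l$ be a prime. Under suitable assumptions on $A[l]$, \Ces{} proved that the $l$-Selmer group of $A$ and the $l$-torsion of the class group bound each other in extensions of $K$ of bounded degree. We give a short proof of his theorem in its full generality. The proof uses no N\'eron models, no duality theorems, and no information about $A$ at the bad places. It yields explicit constants and removes the assumption of semiabelian reduction when $l = \Char K$. The same argument frees his criterion for Iwasawa's $\mu = 0$ conjecture from the control theorem.
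\end{abstract}

\maketitle

\section{Introduction}

Let $l$ be a prime and let $A$ be an abelian variety of dimension $g > 0$ over a number field $K$. To a finite extension $L/K$ one attaches two finite $\bF_l$-vector spaces: the $l$-torsion $\Pic(\cO_L)[l]$ of the class group and the Selmer group $\Sel_l A_L$. Both are expected to become arbitrarily large already in degree $2$:

\begin{conj} \label{conj-cl}
One has $\sup_{[L : K] = 2} \#\Pic(\cO_L)[l] = \infty$.
\end{conj}

\begin{conj} \label{conj-sel}
One has $\sup_{[L : K] = 2} \#\Sel_l A_L = \infty$.
\end{conj}

The purpose of this note is to simplify the proof of the following link between them, due to \Ces{} \cite[Thm.~1.5]{Ces15}.

\begin{thm}[Corollary \ref{families}] \label{main} \hfill
\begin{enumerate}
\item Conjecture \ref{conj-cl} implies Conjecture \ref{conj-sel} whenever $\bZ/l\bZ$ or $\mu_l$ embeds into $A$ over $K$.
\item Conjecture \ref{conj-sel} implies Conjecture \ref{conj-cl} whenever the $K$-group $A[l]$ is a successive extension of copies of $\bZ/l\bZ$ and $\mu_l$.
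\end{enumerate}
\end{thm}

\begin{rem}
The general form of this theorem \cite[Thm.~4.1 and Cor.~4.8]{Ces15} is quantitative and allows any family of extensions of bounded degree of any global field. This is the form that we prove, in Theorem \ref{bounded} and Corollary \ref{families}. The finer estimates for subgroups of exponent $l^m$ in \cite[\S\S2--3]{Ces15}, from which it was originally deduced, are neither used nor reproved.
\end{rem}

\subsection{The method of the proof}
Put the archimedean places, the places above $l$, and the places of bad reduction into one finite set $\Sigma$. For a Galois module $M$, let $H(L, M) \subset H^1(L, M)$ consist of the classes that are unramified outside $\Sigma$, and let $D(L, M)$ consist of those that also vanish above $\Sigma$. For an \'etale subgroup $C \subset A[l]$ there are maps
\[
D(L, C) \longrightarrow \Sel_l A_L \subset H(L, A[l]),
\]
and the first has a kernel of dimension at most $2g$. The behavior of $A$ above $\Sigma$ is irrelevant to both, since there the left-hand group has only zero classes and the right-hand group has no condition. By d\'evissage, it remains to count $D(L, C)$ and $H(L, C)$ for $C = \bZ/l\bZ$ and $C = \mu_l$. Class field theory computes $D(L, \bZ/l\bZ)$ and Kummer theory computes $H(L, \mu_l)$. In both cases the index of $D$ in $H$ is at most the order of $\prod_w L_w^\times/L_w^{\times l}$, where $w$ runs over the places above $\Sigma$. This is the only local group whose size we need.

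\subsection{Earlier work}
The proof in \cite{Ces15} rests on the description of Selmer groups by the flat cohomology of N\'eron models \cite{Ces16}. Its lower bound uses component groups, group smoothening, cohomology with compact supports, global duality, and the Euler characteristic formula; its change of base field uses restriction of scalars. None of these is needed here. We keep from \cite{Ces15} the d\'evissage for the upper bound and the use of locally trivial classes for the lower bound, but we impose local triviality at all the bad places.

That device comes from the theory of fine Selmer groups \cite{CS05}. Lim and Murty \cite[Lemma 4.3]{LM16} used it to bound the fine $l^\infty$-Selmer group from below when $K$ is a number field, $l$ is odd, and $A(K)[l] \neq 0$; Proposition \ref{lower} is a variant of their lemma. The other close predecessor is the work of Shankar and Tsimerman \cite[\S3 and Prop.~4.2]{ST21}, who use class field theory and Kummer theory, as we do, to treat elliptic curves over number fields with $E[m] \cong \bZ/m\bZ \oplus \mu_m$. They compare local conditions on $E[m]$ itself and so must bound $H^1(K_v, E[m])$ at the bad places. They do this through the finiteness of the set of extensions of a $p$-adic field of given degree, which fails in positive characteristic. Neither paper treats the general theorem. Our contribution is to arrange these standard ingredients so that all the counting concerns groups of order $l$. This removes the comparison at the bad places and covers every case of the theorem.

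\subsection{The function field case}
The proof is the same for all global fields. When $l = \Char K$ and $\bZ/l\bZ \subset A$, the lower bound of \cite[Thm.~4.1]{Ces15} assumes that $A$ has semiabelian reduction everywhere, in order to control component groups. Theorem \ref{bounded} shows that this assumption is unnecessary.

\subsection{An application to Iwasawa theory}
In the cases relevant to \cite[Thms.~1.11 and 8.4]{Ces15}, the loss in our lower bound depends only on $g$ and on the number of nonarchimedean places above $\Sigma$. It therefore stays bounded in a cyclotomic tower, and we recover those theorems without any reduction hypothesis or control theorem:

\begin{thm}[\S\ref{cyclotomic}] \label{iwasawa}
Let $K$ be a number field with cyclotomic $\bZ_l$-extension $K_\infty$. Assume that the Pontryagin dual of $\Sel_{l^\infty} A_{K_\infty}$ is a finitely generated torsion Iwasawa module with $\mu$-invariant $0$, and that either
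\begin{enumerate}[label={\upshape(\roman*)}]
\item $\bZ/l\bZ$ embeds into $A$ over $K$, or
\item $\mu_l$ embeds into $A$ over $K$, the prime $l$ is odd, and $K$ is totally real.
\end{enumerate}
Then the classical Iwasawa $\mu$-invariant of $K_\infty/K$ vanishes.
\end{thm}

For odd $l$, case (i) is close to \cite[Thm.~3.4]{CS05} and \cite[\S\S4--5]{LM16}.

\subsection{The contents of the paper}
The lower and upper bounds are proved in \S\S\ref{low}--\ref{up}. They give Theorem \ref{main} in \S\ref{growth} and Theorem \ref{iwasawa} in \S\ref{cyclotomic}. Appendices \ref{app-a} and \ref{app-b}, which do not depend on \S\S\ref{low}--\ref{cyclotomic}, contain the auxiliary lemmas on good reduction and on $\bZ/l\bZ$ and $\mu_l$.

\subsection{Notation} \label{notation}
From now on $K$ is any global field and $A$ is an abelian variety over $K$ of dimension $g > 0$. We fix a nonempty finite set $\Sigma$ of places of $K$ that contains the archimedean places and, if $\Char K = 0$, the places above $l$. By spreading out, we take $\Sigma$ so large that $A$ extends to a projective abelian scheme over the ring of $\Sigma$-integers.

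For a finite extension $L/K$, possibly inseparable, $\Sigma_L$ is the set of places above $\Sigma$ and $R_L$ is the ring of $\Sigma_L$-integers. The scheme $S^L$ is $\Spec \cO_L$ for a number field and the smooth proper curve of $L$ for a function field. We set
\begin{gather*}
h(L) = \dim \Pic(S^L)[l], \qquad c(L) = \dim \Pic(R_L)[l], \qquad s(L) = \#\Sigma_L, \\
s_{\mathrm{f}}(L) = \#\{w \in \Sigma_L : w \nmid \infty\}, \qquad s_\mu(L) = \#\{w \in \Sigma_L : \#\mu_l(L_w) = l\}.
\end{gather*}
Let $G_L$ be the Galois group of the maximal separable extension of $L$ unramified outside $\Sigma_L$. For a finite $G_L$-module $M$, set
\[
H(L, M) = H^1(G_L, M), \qquad D(L, M) = \Ker\Big(H(L, M) \to \prod_{w \in \Sigma_L} H^1(L_w, M)\Big).
\]
Inflation identifies $H(L, M)$ with the group of classes in $H^1(L, M)$ that vanish on the inertia groups outside $\Sigma_L$.

\subsection{Conventions}
Dimensions are over $\bF_l$. An algebraic closure of $L$ is denoted by $\overline{L}$, and finite \'etale commutative groups are identified with Galois modules. The Selmer group is
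\[
\Sel_{l^m} A_L = \Ker\Big(H^1(L, A[l^m]) \to \prod_w H^1(L_w, A)\Big).
\]
Cohomology is Galois cohomology, except that for $l = \Char K$ this definition calls for the fppf group $H^1(L, A[l^m])$. About fppf cohomology we use only its long exact sequence and its agreement with Galois cohomology for smooth commutative groups over a field.

\section{Lower bounds for Selmer groups} \label{low}

\begin{prop} \label{lower}
Let $C \subset A[l]_L$ be an \'etale $L$-subgroup that is unramified outside $\Sigma_L$, and let $m \ge 1$. The map $H^1(L, C) \to H^1(L, A[l^m])$ carries $D(L, C)$ into $\Sel_{l^m} A_L$ and has a kernel of dimension at most $2g$. In particular,
\[
\#\Sel_{l^m} A_L \ge l^{\dim D(L, C) - 2g}.
\]
\end{prop}

\begin{proof}
Let $\xi \in D(L, C)$. At $w \in \Sigma_L$ the class $\xi$ is zero. At $w \notin \Sigma_L$ it comes from a cocycle of $\Gal(L_w^\ur/L_w)$ with values in $C(L_w^\ur) \subset A(L_w^\ur)$, so it vanishes in $H^1(L_w, A)$ by Lemma \ref{good}(b). Thus $\xi$ maps to the Selmer group.

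By the long exact sequence, the kernel is a quotient of $(A[l^m]/C)(L) \subset A[l^m](\overline{L})/C(\overline{L})$. It is therefore a subquotient of $(\bZ/l^m\bZ)^{2g}$. It is also killed by $l$, so its dimension is at most $2g$.
\end{proof}

\section{Upper bounds for Selmer groups} \label{up}

\begin{prop} \label{upper}
Suppose that $l \neq \Char K$. Then $A[l]$ is a $G_L$-module, and if $C_1, \dotsc, C_k$ are the successive quotients of a filtration of $A[l]_L$ by $L$-subgroups, then
\[
\dim \Sel_l A_L \le \sum_{i = 1}^k \dim H(L, C_i).
\]
\end{prop}

\begin{proof}
Let $w \notin \Sigma_L$. By the Kummer sequence, a Selmer class is represented at $w$ by $\sigma \mapsto \sigma Q - Q$ for a point $Q$ with $lQ \in A(L_w)$. By Lemma \ref{good}(a), inertia at $w$ fixes all such $Q$, including the points of $A[l]$. Hence $A[l]$ is a $G_L$-module and $\Sel_l A_L \subset H(L, A[l])$. For $G_L$-modules $M' \subset M$, the sequence
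\[
H(L, M') \to H(L, M) \to H(L, M/M')
\]
is exact, so induction along the filtration gives the bound.
\end{proof}

\section{Growth in extensions of bounded degree} \label{growth}

\begin{thm} \label{bounded}
Suppose that $[L : K] \le d$, and set $e = 2d \cdot \#\Sigma + 1$.
\begin{enumerate}
\item If $\bZ/l\bZ$ embeds into $A_L$, or if $l \neq \Char K$ and $\mu_l$ embeds into $A_L$, then for every $m \ge 1$,
\[
\#\Sel_{l^m} A_L \ge l^{-e - 2g} \cdot \#\Pic(S^L)[l].
\]
\item If $l \neq \Char K$ and $A[l]_L$ is a successive extension of copies of $\bZ/l\bZ$ and $\mu_l$, then
\[
\#\Sel_l A_L \le \big(l^{e} \cdot \#\Pic(S^L)[l]\big)^{2g}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Each of $s(L)$, $s_{\mathrm{f}}(L)$, $s_\mu(L)$ is at most $d \cdot \#\Sigma$.
\begin{enumerate}
\item For the subgroup $C$ in question, Lemmas \ref{pic} and \ref{count} give
\[
\dim D(L, C) \ge h(L) - s_{\mathrm{f}}(L) - s_\mu(L) - 1 \ge h(L) - e.
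\]
Apply Proposition \ref{lower}.
\item There are $2g$ successive quotients $C_i$, and for each of them the same lemmas give
\[
\dim H(L, C_i) \le h(L) + 1 + 2s(L) \le h(L) + e.
\]
Apply Proposition \ref{upper}. \qedhere
\end{enumerate}
\end{proof}

To allow the hypotheses on $A[l]$ to hold only over an extension of $K$, we check that enlarging the field cannot shrink either group by much.

\begin{lemma} \label{restriction}
If $L'/L$ is an extension of degree at most $n$, then $c(L) \le c(L') + n$. If $l \neq \Char K$, then also $\dim \Sel_l A_L \le \dim \Sel_l A_{L'} + 2gn$.
\end{lemma}

\begin{proof}
Purely inseparable extensions do not change absolute Galois groups, so the absolute Galois group $\Gamma'$ of $L'$ is a subgroup of index at most $n$ in the absolute Galois group $\Gamma$ of $L$. Let $M$ be a finite $\Gamma$-module killed by $l$. A class in the kernel of $H^1(\Gamma, M) \to H^1(\Gamma', M)$ is represented by a cocycle $f$ that vanishes on $\Gamma'$. Since $f(\sigma\tau) = f(\sigma) + \sigma f(\tau)$, such an $f$ is a function on $\Gamma/\Gamma'$. The kernel therefore has dimension at most $n \dim M$.

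Restriction carries $D(L, \bZ/l\bZ)$ into $D(L', \bZ/l\bZ)$ and $\Sel_l A_L$ into $\Sel_l A_{L'}$. The first claim follows by taking $M = \bZ/l\bZ$ and using Lemma \ref{count}(a), and the second by taking $M = A[l]$.
\end{proof}

\begin{cor} \label{families}
Fix a finite extension $K'/K$ and a family of extensions $L/K$ of bounded degree.
\begin{enumerate}
\item Suppose that $\bZ/l\bZ$ embeds into $A_{K'}$, or that $l \neq \Char K$ and $\mu_l$ embeds into $A_{K'}$. Then $\sup_L \#\Pic(S^L)[l] = \infty$ implies $\sup_L \#\Sel_l A_{K'L} = \infty$.
\item Suppose that $l \neq \Char K$ and that $A[l]_{K'}$ is a successive extension of copies of $\bZ/l\bZ$ and $\mu_l$. Then $\sup_L \#\Sel_l A_L = \infty$ implies $\sup_L \#\Pic(S^{K'L})[l] = \infty$.
\end{enumerate}
\end{cor}

\begin{proof}
The degrees $[K'L : K]$ are bounded, so by Lemma \ref{pic} the difference $h - c$ is bounded on the fields $L$ and $K'L$. By Lemma \ref{restriction}, unboundedness of $h(L)$ thus implies that of $h(K'L)$, and in (b) unboundedness of $\#\Sel_l A_L$ implies that of $\#\Sel_l A_{K'L}$. Now apply Theorem \ref{bounded} to $K'L$.
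\end{proof}

Theorem \ref{main} is the case of $K' = K$ and the family of quadratic extensions.

\section{The cyclotomic \texorpdfstring{$\bZ_l$}{Zl}-extension} \label{cyclotomic}

In this section $K$ is a number field, the $K_n$ are the layers of its cyclotomic $\bZ_l$-extension $K_\infty$, and
\[
\Sel_{l^\infty} A_{K_\infty} = \varinjlim_{m, n} \Sel_{l^m} A_{K_n} \subset H^1(K_\infty, A[l^\infty]).
\]

\begin{proof}[Proof of Theorem \ref{iwasawa}]
A finitely generated torsion Iwasawa module with $\mu$-invariant $0$ is finitely generated over $\bZ_l$, so $(\Sel_{l^\infty} A_{K_\infty})[l]$ is finite. Let $C \subset A$ be the subgroup given by (i) or (ii). By Proposition \ref{lower}, the composite
\[
H^1(K_n, C) \to H^1(K_\infty, C) \to H^1(K_\infty, A[l^\infty])
\]
carries $D(K_n, C)$ into this finite group. The kernel of the first map is $H^1(\Gal(K_\infty/K_n), C(K_\infty))$. It has dimension at most $1$, because a cocycle on a procyclic group is determined by its value at a generator. The kernel of the second map is a quotient of $(A[l^\infty]/C)(K_\infty)$. As a subquotient of $(\bQ_l/\bZ_l)^{2g}$ killed by $l$, it has dimension at most $2g$. Hence $\dim D(K_n, C)$ is bounded in $n$.

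Each nonarchimedean place of $K$ has finitely many extensions to $K_\infty$, so $s_{\mathrm{f}}(K_n)$ is bounded. In case (ii), $K_n$ is totally real and $l$ is odd, so $s_\mu(K_n) \le s_{\mathrm{f}}(K_n)$. In both cases Lemma \ref{count} now bounds $c(K_n)$, and then Lemma \ref{pic} bounds $h(K_n)$. Boundedness of the $l$-ranks $h(K_n)$ is equivalent to the vanishing of the classical $\mu$-invariant \cite[Prop.~13.23]{Was97}.
\end{proof}

\appendix

\section{Places of good reduction} \label{app-a}

The following lemma is classical (compare \cite{LT58}); we include its proof.

\begin{lemma} \label{good}
Let $F$ be a nonarchimedean local field with valuation ring $\cO$ and maximal unramified extension $F^\ur$. Let $\cA$ be a projective abelian scheme over $\cO$ with generic fiber $A$.
\begin{enumerate}
\item If $l \in \cO^\times$, then every $Q \in A(\overline{F})$ with $lQ \in A(F)$ lies in $A(F^\ur)$.
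\item Every class in $H^1(\Gal(F^\ur/F), A(F^\ur))$ vanishes in $H^1(F, A)$.
\end{enumerate}
\end{lemma}

\begin{proof} \hfill
\begin{enumerate}
\item By properness, $lQ \in \cA(\cO)$. Multiplication by $l$ on $\cA$ is finite \'etale, so its fiber over this section is finite \'etale over $\cO$. The point $Q$ lies on that fiber, and hence is defined over $F^\ur$.

\item Represent the class by a cocycle of $\Gal(F'/F)$ with values in $A(F') = \cA(\cO')$, where $F'/F$ is finite unramified with valuation ring $\cO'$. Twist the Galois action on the projective scheme $\cA_{\cO'}$ by the corresponding translations. Galois descent gives a smooth $\cO$-scheme $T$ that is a torsor under $\cA$ and whose generic fiber represents the class. By Lang's theorem \cite{Lan56}, a torsor under a smooth connected algebraic group over a finite field has a rational point. The special fiber of $T$ thus has a point, which lifts to $T(\cO)$ by Hensel's lemma. So $T_F$ is trivial. \qedhere
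\end{enumerate}
\end{proof}

\section{The Galois cohomology of \texorpdfstring{$\bZ/l\bZ$ and $\mu_l$}{Z/lZ and mu\_l}} \label{app-b}

We fix $L$ and drop it from the notation $h, c, s, s_{\mathrm{f}}, s_\mu, R$. We use three textbook facts about global fields.
\begin{enumerate}[label={(\arabic*)}]
\item \emph{Class groups and units} \cite[Ch.~II, \S\S17--18]{CF67}. The group $\Pic(R)$ is finite, $\Pic(S^L)$ is finitely generated of rank at most $1$, and $R^\times$ is the product of $\bZ^{s - 1}$ and a finite cyclic group.

\item \emph{Class field theory} \cite[Ch.~XIII]{Wei74}. Let $I$ be the id\`ele group of $L$. Reciprocity identifies the continuous homomorphisms $\Gal(L^\sep/L) \to \bZ/l\bZ$ with the continuous homomorphisms $I/L^\times \to \bZ/l\bZ$. The former is unramified at a nonarchimedean $w$ if and only if the latter kills $\cO_w^\times$. The former is trivial on a decomposition group at a place $w$ if and only if the latter kills $L_w^\times$.

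\item \emph{Local power classes} \cite[II.5.8]{Neu99}. If $l \neq \Char L$, then $\#(L_w^\times/L_w^{\times l}) = l \cdot \#\mu_l(L_w)/|l|_w$ for the normalized absolute value $|\cdot|_w$. For archimedean $w$ the same formula holds by inspection.
\end{enumerate}

\begin{lemma} \label{pic}
One has $h - s_{\mathrm{f}} \le c \le h + 1$.
\end{lemma}

\begin{proof}
By (1), $\Pic(S^L) \otimes \bF_l$ has dimension $h$ or $h + 1$, and $\Pic(R) \otimes \bF_l$ has dimension $c$. The second space is the quotient of the first by the classes of the $s_{\mathrm{f}}$ nonarchimedean places in $\Sigma_L$.
\end{proof}

\begin{lemma} \label{count} \hfill
\begin{enumerate}
\item In every characteristic, $\dim D(L, \bZ/l\bZ) = c$.
\item If $l \neq \Char K$, then $\dim H(L, \bZ/l\bZ) \le c + 2s$.
\item If $l \neq \Char K$, then $\dim D(L, \mu_l) \ge c - s_\mu - 1$ and $\dim H(L, \mu_l) \le c + s$.
\end{enumerate}
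\end{lemma}

\begin{proof}
Set $U = \prod_{w \notin \Sigma_L} \cO_w^\times$, $P = \prod_{w \in \Sigma_L} L_w^\times$, and $W = P/P^l$. If $l \neq \Char K$, then $l \in R^\times$, so the product formula reads $\prod_{w \in \Sigma_L} |l|_w = 1$, and (3) gives
\begin{equation} \label{W}
\dim W = s + s_\mu \le 2s.
\end{equation}
\begin{enumerate}
\item By (2), $H(L, \bZ/l\bZ)$ consists of the continuous homomorphisms $I/L^\times U \to \bZ/l\bZ$, and $D(L, \bZ/l\bZ)$ of those that kill $P$. Since $I/L^\times UP = \Pic(R)$, we get $D(L, \bZ/l\bZ) = \Hom(\Pic(R), \bZ/l\bZ)$.

\item By the same description, $D(L, \bZ/l\bZ)$ is the kernel of $H(L, \bZ/l\bZ) \to \Hom(W, \bZ/l\bZ)$. The bound follows from (a) and \eqref{W}.

\item By Kummer theory, $H^1(L, \mu_l) = L^\times/L^{\times l}$. For $w \notin \Sigma_L$ the units of $L_w^\ur$ are $l$-th powers, so the class of $x \in L^\times$ is unramified at $w$ if and only if $l \mid \ord_w x$. Thus $H(L, \mu_l)$ consists of the classes of those $x$ for which $xR = \mathfrak{a}^l$ with $\mathfrak{a}$ a fractional ideal. Sending $x$ to the class of $\mathfrak{a}$ gives an exact sequence
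\[
0 \to R^\times/R^{\times l} \to H(L, \mu_l) \to \Pic(R)[l] \to 0.
\]
By (1), $c + s - 1 \le \dim H(L, \mu_l) \le c + s$. Finally, $D(L, \mu_l)$ is the kernel of $H(L, \mu_l) \to W$, so by \eqref{W} its dimension is at least $(c + s - 1) - (s + s_\mu) = c - s_\mu - 1$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
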